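\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\SS}{\mathbb{S}}
\renewcommand{\L}{\mathsf{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Mt}{\widetilde{\mathcal{M}}}
\newcommand{\Pt}{\widetilde{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\Var}{\mathsf{V}}
\newcommand{\MH}{\mathsf{M}}
\newcommand{\FF}{\mathsf{F}}
\newcommand{\ps}[1]{[\![#1]\!]}
\DeclareMathOperator{\Serre}{\mathsf{e}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\PGL}{PGL}
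\DeclareMathOperator{\SL}{SL}

\begin{document}

\title{Central components and the Betti numbers of $\Mbar_{0,n}(r,d)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formulas of Getzler and Pandharipande for the
Betti numbers of the space of genus $0$ stable maps to projective space.
Cutting each map at its centre replaces the stratification by trees, and a
vector bundle of rank two replaces the theory of mixed Hodge modules.
\end{abstract}

\maketitle

Write $\Mbar_{0,n}(r,d)$ for the coarse moduli space of $n$-pointed stable
maps of genus $0$ and degree $d$ to the complex projective space $\P^r$, and
$\CM_{0,n}(r,d)$ for the open subset where the domain is smooth. Fix a point
$o\in\P^r$, and let
\[
 \CM^*_{0,n}(r,d)\subset\CM_{0,n+1}(r,d),\qquad
 \Mbar^*_{0,n}(r,d)\subset\Mbar_{0,n+1}(r,d)
\]
be the loci where the last marked point, called the root, is sent to $o$. The
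group $S_n$ acts on all of these varieties. Summing over $n$ and $d$, with $q$
recording the degree, gives classes $[\CM(r)]$, $[\Mbar(r)]$, $[\CM^*(r)]$ and
$[\Mbar^*(r)]$ in the Grothendieck ring $K(\Var,\SS)\ps{q}$ of varieties with
symmetric group actions. This ring and its composition operation $\circ$ are
recalled in Section~\ref{sec:comp}.

The main theorem of Getzler and Pandharipande \cite{GP} is the identity
\begin{equation}\tag{A}\label{A}
 [\Mbar(r)]=[\CM(r)]\circ\bigl(s_1+[\Mbar^*(r)]\bigr)
 +[\P^r]\bigl(s_2\circ[\Mbar^*(r)]-[\Mbar^*(r)]^2\bigr).
\end{equation}
Two further formulas turn it into a calculation of Betti numbers. One is the
recursion
\begin{equation}\tag{B}\label{B}
 [\Mbar^*(r)]=[\CM^*(r)]\circ\bigl(s_1+[\Mbar^*(r)]\bigr).
\end{equation}
The other concerns the Serre characteristic $\Serre$, the equivariant Euler
characteristic with values in mixed Hodge structures. With
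$\L=\Serre(\A^1)$, it reads
\begin{equation}\tag{C}\label{C}
 \Serre(\CM(r))=\frac{\Serre(\P^r)}{\L^3-\L}
 \left(\frac{1-q\L}{1-q\L^{r+1}}\,\Phi
 -1-(\L+1)s_1-(\L^2-\L)s_2-\L s_1^2\right).
\end{equation}
Here $s_n$ and $p_n$ are the complete symmetric functions and the power sums,
and
\[
 \Phi=\prod_{n\ge1}(1+p_n)^{c_n},\qquad
 c_n=\frac1n\sum_{k\mid n}\mu(n/k)\,(1+\L^k),
\]
where $\mu$ is the M\"obius function. We prove all three formulas, for all
$r$, $n$ and $d$. As in \cite{GP}, the first two are proved in
$K(\Var,\SS)\ps{q}$ itself, with no class inverted.

There are two steps. Call $N=n+d$ the \emph{mass} of a stable map. Either a
unique component has all its branches of mass less than $N/2$, or a unique
node divides the mass in half. Using subscripts to select terms by mass, we
get
\begin{equation}\label{centre}
 [\Mbar(r)]_N=\Bigl([\CM(r)]\circ\bigl(s_1+[\Mbar^*(r)]_{<N/2}\bigr)\Bigr)_N
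 +[\P^r]\,\bigl(s_2\circ[\Mbar^*(r)]_{N/2}\bigr).
\end{equation}
This formula counts each stable map once, and involves no subtraction. It
yields \eqref{A} because a component has at most one branch of mass $N/2$ or
more.

Stable curves, the case $r=0$, illustrate \eqref{centre}. For $N=4$, the two
terms are $\CM_{0,4}$ and its three boundary points. For $N=5$, the second
term is absent, and the only branch allowed is a line with two marked points.
Forgetting the action of $S_5$, we find
$[\Mbar_{0,5}]=[\CM_{0,5}]+10[\CM_{0,4}]+15[\CM_{0,3}]$.

The second step is the division by $\L^3-\L$ in \eqref{C}. The space
$M=\CM_{0,n}(r,d)$ is the quotient by $\SL_2$ of a space $X$ of parametrized
maps, but $X\to M$ need not be locally trivial. Consider instead
$E=(X\times\C^2)/\SL_2$. Scaling retracts $E$ onto $M$, while $X$ is an affine
line bundle over $E\setminus M$. Poincar\'e duality then gives
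\[
 \Serre(X)=\L\bigl(\Serre(E)-\Serre(M)\bigr)=\L(\L^2-1)\Serre(M).
\]

\subsection*{Related work}

Formulas \eqref{A}, \eqref{B} and \eqref{C} are Theorem~4.5, Corollary~4.6
and (with its terms collected) Theorem~5.6 of \cite{GP}. The proof of
\eqref{A} given there describes the stratum of each dual tree as a fibre
product modulo the automorphisms of the tree. It evaluates four sums, over
trees with a chosen vertex, edge, leaf or flag, and compares them by a pruning
algorithm. Formula \eqref{B} is then obtained by differentiating and
cancelling a multiple of $[\P^r]$. Formula \eqref{C} rests on a general
theorem about actions with finite stabilizers, proved with the Leray spectral
sequence and Saito's mixed Hodge modules. None of these steps is needed below.

Bagnarol \cite{Bag} gives a detailed account of that method and extends it to
Grassmannians. Kannan and Song \cite{KS1,KS2} develop related techniques in
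higher genus. The case $r=0$ goes back to Getzler \cite{G1} and Manin
\cite{M1}, and sums over trees are applied to flag varieties in \cite{M2}.
Choi, Kiem and Lee \cite{CKL} treat $\Mbar_{0,n}$ and maps of degree one by
wall crossing for quasimaps. The central component of a stable curve appears
in \cite[\S2]{CKL} under the name of balanced component.

\subsection*{Acknowledgements}

Both steps adapt older ideas. The centre used here is Jordan's centroid of a
tree \cite{Jordan}. Identity \eqref{A} is a form of Otter's formula
\cite{Otter}, and its derivation from \eqref{centre} is modelled on the
classical count of trees by their centroids \cite[\S2.3.4.4]{Knuth}. Replacing
a quotient by a vector bundle over it is a device of Totaro \cite{Totaro} and
of Edidin and Graham \cite{EG}; here it amounts to the Gysin sequence of a
$3$-sphere bundle. The two elementary counts in Lemma~\ref{counts} are done as
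in \cite{G2,GP}, and are included for completeness.

\section{Composition of $\SS$-spaces}\label{sec:comp}

Varieties are reduced and quasi-projective over $\C$, and may be reducible.
The group $K(\Var,S_n)$ is generated by the isomorphism classes of varieties
with an $S_n$-action, with the relations $[X]=[Y]+[X\setminus Y]$ for closed
invariant $Y\subset X$. Our identities in this group come from the following
standard fact.

\begin{lemma}\label{bij}
If there is a bijective equivariant morphism $X\to Y$, then $[X]=[Y]$.
\end{lemma}
\begin{proof}
In characteristic zero, the morphism is finite and \'etale over a dense open
subset of $Y$, and so is an isomorphism there. The largest open subset over
which it is an isomorphism is invariant. Remove it and apply Noetherian
induction.
\end{proof}

A \emph{graded $\SS$-space} $\XX$ is a collection of $S_n$-varieties
$\XX(n,d)$, for $n,d\ge0$. Its class is
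\[
 [\XX]=\sum_{n,d}q^d[\XX(n,d)]\ \in\
 K(\Var,\SS)\ps{q}=\prod_{n,d}q^dK(\Var,S_n).
\]
Points of $\XX(n,d)$ have \emph{mass} $n+d$. We write $\XX_a$ and $\XX_{<a}$
for the parts of mass $a$ and of mass less than $a$; the former is empty if
$a$ is not an integer. Let $\II_n$ consist of a single point in bidegree
$(n,0)$, and put $s_n=[\II_n]$. Define
\begin{align*}
 (\XX\boxtimes\YY)(n,d)&=\bigsqcup_{m,j}\Ind_{S_m\times S_{n-m}}^{S_n}
   \bigl(\XX(m,j)\times\YY(n-m,d-j)\bigr),\\
 (\XX\circ\YY)(n,d)&=\bigsqcup_{k,j}
   \bigl(\XX(k,j)\times\YY^{\boxtimes k}(n,d-j)\bigr)/S_k,\\
 (\delta\XX)(n,d)&=\XX(n+1,d).
\end{align*}
In the second line we assume that $\YY(0,0)$ is empty, so that the union is
finite. Products and compositions of classes are given by
$[\XX][\YY]=[\XX\boxtimes\YY]$ and $[\XX]\circ[\YY]=[\XX\circ\YY]$. We only
compose explicitly given spaces, so we need no formal properties of $\circ$ on
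$K(\Var,\SS)\ps{q}$.

Concretely, a point of $\XX\circ\YY$ is the $S_k$-orbit of a tuple
$(x;y_1,\dots,y_k)$. Here $x\in\XX(k,j)$, and the \emph{inputs} $y_i$ are
points of $\YY$ among which the labels $1,\dots,n$ have been distributed. The
mass of the tuple is $j$ plus the masses of the inputs. In particular, a
bijective morphism $\XX'\to\XX$ induces a bijective morphism
$\XX'\circ\YY\to\XX\circ\YY$.

\section{The central component of a stable map}

Recall that a map $f:C\to\P^r$ from a pointed nodal curve of genus $0$ is
stable if each contracted component has at least three special points, that
is, nodes or marked points. Thus there is no stable map with $d=0$ and
$n\le2$. We use the following foundational facts \cite{BM,FP}. Stable maps
form a smooth proper Deligne--Mumford stack, whose coarse space is projective
with finite quotient singularities. Families of stable maps may be glued along
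marked points with the same image.

In this section, we abbreviate
\[
 \CM=\CM(r),\quad \CM^*=\CM^*(r),\quad \Mbar=\Mbar(r),\quad
 \RR=\Mbar^*(r),\quad \YY=\II_1\sqcup\RR .
\]
The root does not count towards the mass of a point of $\RR$. By stability,
this mass is positive.

\begin{theorem}\label{main}
Formulas \eqref{A}, \eqref{B} and \eqref{centre} hold in $K(\Var,\SS)\ps{q}$.
\end{theorem}

We need two lemmas. Cutting a stable map at a node produces two \emph{sides},
each a stable map rooted at that node. Their masses add up to the mass of the
map. The \emph{branches} of a component $C_0$ are the sides not containing
$C_0$, taken at the nodes which lie on $C_0$. They are pairwise disjoint.

To move a root from $o$ to any other point, let
$\Pt=\A^0\sqcup\dots\sqcup\A^r$ be the disjoint union of the standard cells of
$\P^r$, with $o=(1:0:\dots:0)$. There is a morphism
\[
 \Pt\to\PGL_{r+1},\quad x\mapsto g_x,\qquad\text{with } g_x(o)=x .
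\]
Indeed, on the $i$th cell, take the matrix with first column
$(x_0,\dots,x_{i-1},1,0,\dots,0)$ whose other columns are the standard basis
vectors $e_j$, $j\ne i$. Translation by $g_x$ gives a bijective morphism
\begin{equation}\label{delta}
 \Pt\times\CM^*\to\delta\CM .
\end{equation}
Let $\Mt(k,j)$ be the disjoint union of the locally closed subsets of
$\CM_{0,k}(r,j)$ obtained by prescribing the cell in which each $f(z_i)$ lies,
where $z_1,\dots,z_k$ are the marked points. The group $S_k$ acts on it, and
$\Mt\to\CM$ is bijective. Define $\Mt^*\to\CM^*$ in the same way.

\begin{lemma}\label{glue}
The points of $\Mt\circ\YY$ correspond bijectively to the isomorphism classes
of stable maps with a chosen component. The inputs from $\RR$ correspond to
the branches of that component, and have the same masses. Forgetting the
component is a morphism $\Mt\circ\YY\to\Mbar$.
\end{lemma}
\begin{proof}
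Take $(f:C_0\to\P^r,z_1,\dots,z_k)$ in $\Mt$ and inputs $y_1,\dots,y_k$. If
$y_i\in\II_1$, keep $z_i$ as a marked point, with the label of $y_i$. If
$y_i\in\RR$, attach the translate $g_{f(z_i)}y_i$ by its root at $z_i$. The
result is a stable map with a chosen component $C_0$. Every such pair arises
in this way: number the special points of $C_0$, cut off the branches, and
translate them back to $o$. An isomorphism of pairs consists of an isomorphism
of the maps on the chosen components, matching nodes and labelled points,
together with isomorphisms of the corresponding branches. Hence two tuples
give isomorphic pairs exactly when they lie in one $S_k$-orbit.

Each $g_{f(z_i)}$ is a morphism on $\Mt$, so the construction works in
families. Over $\C$, passing to coarse spaces commutes with products and with
restriction to subvarieties. We therefore obtain morphisms
$\Mt(k,j)\times\YY^{\boxtimes k}(n,d-j)\to\Mbar_{0,n}(r,d)$, which are
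$S_k$-invariant and $S_n$-equivariant.
\end{proof}

For a stable map of mass $N$, call a component \emph{central} if all its
branches have mass less than $N/2$. Call a node \emph{balanced} if both its
sides have mass $N/2$.

\begin{lemma}\label{jordan}
A stable map has either one central component and no balanced node, or one
balanced node and no central component.
\end{lemma}
\begin{proof}
Suppose that no node is balanced. Assign to each node the component through it
on its lighter side. The branch of this component at that node has mass
greater than $N/2$. No component has two such branches, so the assignment is
injective, and the components it misses are the central ones. There is one
more component than there are nodes, so exactly one is central.

Suppose that some node is balanced. Every component has a branch containing
one of its sides, so none is central. If a second node were balanced, the part
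of the curve between the two would have degree $0$ and no marked points. It
would be a stable map of degree $0$ marked only by the two nodes, which is
impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Carry out the construction of Lemma~\ref{glue} with an additional marked point
on $C_0$, mapping to $o$. The root of a stable map lies on exactly one
component, so the resulting morphism $\Mt^*\circ\YY\to\RR$ is bijective. This
proves \eqref{B}.

Next, consider the morphism
\[
 \bigl(\Mt\circ(\II_1\sqcup\RR_{<N/2})\bigr)_N\ \sqcup\
 \Pt\times(\II_2\circ\RR_{N/2})\longrightarrow\Mbar_N .
\]
On the first piece it is given by Lemma~\ref{glue}. On the second, it sends a
point $x$ and an unordered pair $\{y,y'\}$ to the map obtained by joining
$g_xy$ and $g_xy'$ at their roots. The points of the first piece are the
isomorphism classes of maps with a chosen central component. Those of the
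second are the isomorphism classes of maps with a chosen balanced node. By
Lemma~\ref{jordan}, the morphism is bijective. This proves \eqref{centre}.

To deduce \eqref{A}, observe that a point of $(\CM\circ\YY)_N$ has at most one
input from $\RR$ of mass at least $N/2$. Two such inputs would use up all the
mass, so the point of $\CM$ would lie in the empty space $\CM_{0,2}(r,0)$.
When there is such an input, we may put it last, and the tuple is then
determined up to permutation of the other inputs. Hence the natural morphism
\[
 \bigl(\CM\circ(\II_1\sqcup\RR_{<N/2})\bigr)_N\ \sqcup
 \bigsqcup_{\substack{a+b=N\\a\le b}}(\delta\CM\circ\YY)_a\boxtimes\RR_b
 \longrightarrow(\CM\circ\YY)_N
\]
is bijective. By \eqref{delta} and \eqref{B}, we have
$[\delta\CM\circ\YY]=[\P^r][\RR]$, and so
\[
 [\CM\circ\YY]_N=[\CM\circ(\II_1\sqcup\RR_{<N/2})]_N
 +[\P^r]\sum_{\substack{a+b=N\\a\le b}}[\RR_a][\RR_b].
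\]
An unordered pair with unequal masses can be ordered by mass, so
\[
 [\P^r]\bigl(s_2\circ[\RR]\bigr)_N=[\P^r]\bigl(s_2\circ[\RR_{N/2}]\bigr)
 +[\P^r]\sum_{\substack{a+b=N\\a>b}}[\RR_a][\RR_b].
\]
Add these two equations. By \eqref{centre}, the right side becomes
$[\Mbar]_N+[\P^r]([\RR]^2)_N$. This is \eqref{A}.
\end{proof}

\section{The Serre characteristic of $\CM_{0,n}(r,d)$}

Let $K(\MH,S_n)$ be the Grothendieck group of rational mixed Hodge structures
with an $S_n$-action. The Serre characteristic of an $S_n$-variety $X$ is
\[
 \Serre(X)=\sum_i(-1)^i[H^i_c(X,\Q)]\in K(\MH,S_n).
\]
We use the following parts of Deligne's theory \cite{Deligne,PS}.
\begin{itemize}
\item[(i)] The groups $H^i$ and $H^i_c$ carry functorial mixed Hodge
structures. These respect the long exact sequence of a closed subvariety, the
K\"unneth isomorphism, and the isomorphism
$H^i_c(X/\Gamma)\cong H^i_c(X)^\Gamma$ for a finite group $\Gamma$.
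\item[(ii)] If $X$ has pure dimension $m$ and finite quotient singularities,
Poincar\'e duality is an isomorphism of mixed Hodge structures
$H^i_c(X)\cong H^{2m-i}(X)^\vee(-m)$, compatible with automorphisms of $X$. If
$X$ is also projective, then $H^i(X)$ is pure of weight $i$.
\end{itemize}

The Frobenius characteristic identifies $\prod_{n,d}q^dK(\MH,S_n)$ with the
ring of symmetric functions $K(\MH)\ps{q,s_1,s_2,\dots}$, in which
$\sum_{n\ge0}s_n=\exp\sum_{k\ge1}p_k/k$. By (i) and the usual dictionary
between representations and symmetric functions
(\cite[I.7, I.8 and Appendix~A to Chapter~I]{Mac}; see \cite{G2,GK} for the
graded and Hodge versions), $\Serre$ takes $\sqcup$, $\boxtimes$, $\delta$ and
$\circ$ to sum, product, $\partial/\partial p_1$ and plethysm. For series with
coefficients in $\Q[\L^{\pm1}]$, which are all that we need, the plethysm
$a\circ b$ is obtained from $a$ by the substitutions
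\[
 p_k\longmapsto b(\L^k,q^k,p_k,p_{2k},\dots).
\]

The group $K(\MH)$ is free on the simple Hodge structures, and Tate twists
permute these freely. It is therefore a free $\Z[\L^{\pm1}]$-module with a
basis containing $1$. Thus a quotient by a non-zero polynomial in $\L$ is
unique when it exists, and lies in $\Z[\L^{\pm1}]$ if the dividend does.

\begin{theorem}\label{betti}
Formula \eqref{C} holds. Together with \eqref{A} and \eqref{B}, it determines
$\Serre(\Mbar(r))$ recursively. The odd cohomology of $\Mbar_{0,n}(r,d)$
vanishes, and $H^{2k}$ has Hodge type $(k,k)$. The Frobenius characteristic of
$H^{2k}$ is the coefficient of $\L^k$ in $\Serre(\Mbar_{0,n}(r,d))$.
\end{theorem}

Let $\Map_d$ be the variety of maps $\P^1\to\P^r$ of degree $d$, and let
$\FF(n)\subset(\P^1)^n$ be the variety of $n$-tuples of distinct points.

\begin{proposition}\label{divide}
If $d>0$ or $n\ge3$, then in $K(\MH,S_n)$ we have
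\[
 \Serre(\Map_d\times\FF(n))=(\L^3-\L)\Serre(\CM_{0,n}(r,d)).
\]
\end{proposition}
\begin{proof}
Suppose that $Y\to Y'$ is an equivariant morphism of irreducible varieties
with finite quotient singularities, and is a homotopy equivalence. It induces
an isomorphism of mixed Hodge structures on cohomology, so (ii) gives
\begin{equation}\label{homotopy}
 \Serre(Y)=\L^{\dim Y-\dim Y'}\Serre(Y').
\end{equation}
We apply this twice.

Put $X=\Map_d\times\FF(n)$ and $M=\CM_{0,n}(r,d)$, which we may assume to be
non-empty. The variety $X$ is open in a product of projective spaces. The
stack of stable maps with smooth domain is the quotient stack of $X$ by
$\PGL_2$. The quotient stack by $\SL_2$ is a $\{\pm1\}$-gerbe over it, so it
too is a smooth separated Deligne--Mumford stack with coarse space $M$. The
standard representation of $\SL_2$ defines a vector bundle on this stack. Let
\[
 E=(X\times\C^2)/\SL_2
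\]
be the coarse space of the total space of that bundle \cite{KM}, with $S_n$
acting through $X$.

\'Etale locally on its coarse space, a separated Deligne--Mumford stack is the
quotient of an affine scheme $Z$ by a finite group $\Gamma$
\cite[Lemma~2.2.3]{AV}. So $E\to M$ is \'etale locally
$W/\Gamma\to Z/\Gamma$, where $Z$ is smooth and $W$ is an equivariant vector
bundle of rank two on $Z$. It follows that $E$ is a variety with finite
quotient singularities, affine over $M$, and that the zero section embeds $M$
as a closed subvariety. Scaling $\C^2$ by $t\in[0,1]$ is a deformation
retraction of $E$ onto $M$. By \eqref{homotopy},
\[
 \Serre(E)=\L^2\Serre(M).
\]

The group $\SL_2$ acts transitively on $\C^2\setminus0$, and the stabilizer of
$(1,0)$ is a group $U\cong(\C,+)$. The complement of the zero section is
therefore the quotient of $X$ by $U$. The stabilizers of $U$ on $X$ are finite
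subgroups of $\C$, hence trivial, so this quotient stack equals its coarse
space $E\setminus M$. Thus $X\to E\setminus M$ is a principal $U$-bundle, and
in particular a homotopy equivalence. By \eqref{homotopy},
\[
 \Serre(X)=\L\Serre(E\setminus M)=\L(\L^2-1)\Serre(M).\qedhere
\]
\end{proof}

\begin{lemma}\label{counts}
We have
\[
 \sum_{d\ge0}q^d\Serre(\Map_d)=\Serre(\P^r)\,\frac{1-q\L}{1-q\L^{r+1}}
 \qquad\text{and}\qquad \sum_{n\ge0}\Serre(\FF(n))=\Phi .
\]
\end{lemma}
\begin{proof}
Up to scalars, a non-zero $(r+1)$-tuple of binary forms of degree $d$ is
uniquely the product of a single form and a tuple with no common zero. So
multiplication is a bijective morphism
$\bigsqcup_j\P^{d-j}\times\Map_j\to\P^{(d+1)(r+1)-1}$. Summing over $d$ gives
the first formula, in the form
\[
 \frac{1}{(1-q)(1-q\L)}\sum_jq^j\Serre(\Map_j)
 =\frac{\Serre(\P^r)}{(1-q)(1-q\L^{r+1})}.
\]

Regard $\FF$ as a graded $\SS$-space concentrated in degree $0$, and put
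$h=\sum_{m\ge1}s_m$. A point of $(\P^1)^n$ is a partition of $\{1,\dots,n\}$
together with distinct points of $\P^1$ indexed by the blocks. This gives a
bijective morphism $(\FF\circ\bigsqcup_{m\ge1}\II_m)(n,0)\to(\P^1)^n$, and
hence
\[
 \Serre(\FF)\circ h=\sum_{n\ge0}s_n\circ\bigl((1+\L)s_1\bigr)
 =\exp\sum_{k\ge1}(1+\L^k)\frac{p_k}{k}.
\]
The series $\Phi\circ h$ has the same value, because
$(1+p_n)\circ h=\exp\sum_jp_{nj}/j$ and $\sum_{n\mid k}nc_n=1+\L^k$.
Composition with $h$ preserves the terms of lowest degree, so it is injective.
Therefore $\Serre(\FF)=\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{betti}]
Sum Proposition~\ref{divide} over $n$ and $d$, and apply Lemma~\ref{counts}.
The excluded terms, with $d=0$ and $n\le2$, add up to $\Serre(\P^r)$ times
\[
 1+c_1p_1+\binom{c_1}{2}p_1^2+c_2p_2=1+(\L+1)s_1+(\L^2-\L)s_2+\L s_1^2 .
\]
This proves \eqref{C}. By \eqref{delta}, we also know
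\[
 \Serre(\CM^*(r))=\frac{1}{\Serre(\P^r)}\,
 \frac{\partial\Serre(\CM(r))}{\partial p_1}.
\]
Since $\CM^*_{0,1}(r,0)$ is empty, the part of mass $N$ on the right of
\eqref{B} involves only $\Mbar^*(r)_{<N}$. So \eqref{B} determines
$\Serre(\Mbar^*(r))$ by induction on the mass. Either \eqref{A} or
\eqref{centre} then determines $\Serre(\Mbar(r))$.

At every step, the coefficients are Laurent polynomials in $\L$. By (ii), the
part of weight $i$ in $\Serre(\Mbar_{0,n}(r,d))$ is $(-1)^i[H^i]$. The
remaining assertions follow, since $\L^k$ has type $(k,k)$.
\end{proof}

The substitution $s_m\mapsto x^m/m!$ now gives the exponential generating
function of the Betti numbers of $\Mbar_{0,n}(r,d)$. The substitution
$s_m\mapsto x^m$ gives the ordinary generating function of those of
$\Mbar_{0,n}(r,d)/S_n$.

\appendix

\section{Calculation of $\Serre(\Mbar_{0,0}(r,4))$}

Formula \eqref{centre} needs rooted maps only up to half the total mass, which
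makes it convenient for calculation by hand. In degrees $1$ and $2$, the
recursion \eqref{B} gives
\[
 u=\Serre(\Mbar^*_{0,0}(r,1))=\Serre(\P^{r-1}),\qquad
 v=\Serre(\Mbar^*_{0,0}(r,2))=\L^{r+1}u+\L u^2+s_2\circ u .
\]
The parts $\Phi_0,\dots,\Phi_4$ of $\Phi$ of degree at most $4$ are
\[
 1,\quad(\L+1)s_1,\quad(\L^2-\L)s_2+\L s_1^2,\quad(\L^3-\L)s_3,\quad
 (\L^3-\L)\bigl((\L+1)s_4-s_2\circ s_2\bigr).
\]
For an unmarked map of degree $4$, all branches of a central component have
degree $1$, and both sides of a balanced node have degree $2$. Hence
\[
 \frac{\Serre(\Mbar_{0,0}(r,4))}{\Serre(\P^r)}
 =\frac{u}{\L+1}\sum_{k=0}^3\L^{(3-k)(r+1)}\,(\Phi_k\circ u)
 +\frac{\Phi_4\circ u}{\L^3-\L}+s_2\circ v .
\]
The even Betti numbers for $r\le3$ are listed below. The symmetry of each row
is not visible in the formula, and provides a check on it.
\[
\begin{array}{|c|l|}\hline
 r&(b_0,b_2,b_4,\dots)\\ \hline
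 1&(1,2,4,4,4,2,1)\\
 2&(1,3,8,16,26,33,33,26,16,8,3,1)\\
 3&(1,3,9,20,40,65,94,114,124,114,94,65,40,20,9,3,1)\\ \hline
\end{array}
\]

\begin{thebibliography}{99}

\bibitem{AV} D. Abramovich and A. Vistoli, \emph{Compactifying the space of
stable maps}, J. Amer. Math. Soc. \textbf{15} (2002), 27--75.

\bibitem{Bag} M. Bagnarol, \emph{Betti numbers of stable map spaces to
Grassmannians}, arXiv:1911.05674.

\bibitem{BM} K. Behrend and Yu. Manin, \emph{Stacks of stable maps and
Gromov--Witten invariants}, Duke Math. J. \textbf{85} (1996), 1--60.

\bibitem{CKL} J. Choi, Y.-H. Kiem and D. Lee, \emph{Representations on the
cohomology of $\Mbar_{0,n}$}, arXiv:2203.05883.

\bibitem{Deligne} P. Deligne, \emph{Th\'eorie de Hodge, III}, Publ. Math.
IH\'ES \textbf{44} (1974), 5--77.

\bibitem{EG} D. Edidin and W. Graham, \emph{Equivariant intersection theory},
Invent. Math. \textbf{131} (1998), 595--634.

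\bibitem{FP} W. Fulton and R. Pandharipande, \emph{Notes on stable maps and
quantum cohomology}, Proc. Sympos. Pure Math. \textbf{62}, Part 2 (1997),
45--96.

\bibitem{G1} E. Getzler, \emph{Operads and moduli spaces of genus $0$ Riemann
surfaces}, in The moduli space of curves, Progr. Math. \textbf{129} (1995),
199--230.

\bibitem{G2} E. Getzler, \emph{Mixed Hodge structures of configuration
spaces}, arXiv:alg-geom/9510018.

\bibitem{GK} E. Getzler and M. Kapranov, \emph{Modular operads}, Compositio
Math. \textbf{110} (1998), 65--126.

\bibitem{GP} E. Getzler and R. Pandharipande, \emph{The Betti numbers of
$\Mbar_{0,n}(r,d)$}, J. Algebraic Geom. \textbf{15} (2006), 709--732.
Numbering as in arXiv:math/0502525.

\bibitem{Jordan} C. Jordan, \emph{Sur les assemblages de lignes}, J. Reine
Angew. Math. \textbf{70} (1869), 185--190.

\bibitem{KS1} S. Kannan and T. D. Song, \emph{The $S_n$-equivariant Euler
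characteristic of $\Mbar_{1,n}(\P^r,d)$}, arXiv:2412.12317.

\bibitem{KS2} S. Kannan and T. D. Song, \emph{Graph enumeration for moduli
spaces of curves and maps}, arXiv:2509.18298.

\bibitem{KM} S. Keel and S. Mori, \emph{Quotients by groupoids}, Ann. of Math.
\textbf{145} (1997), 193--213.

\bibitem{Knuth} D. E. Knuth, \emph{The art of computer programming}, Vol.~1,
3rd ed., Addison-Wesley, 1997.

\bibitem{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall
polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{M1} Yu. I. Manin, \emph{Generating functions in algebraic geometry
and sums over trees}, in The moduli space of curves, Progr. Math.
\textbf{129} (1995), 401--417.

\bibitem{M2} Yu. I. Manin, \emph{Stable maps of genus zero to flag spaces},
arXiv:math/9801005.

\bibitem{Otter} R. Otter, \emph{The number of trees}, Ann. of Math.
\textbf{49} (1948), 583--599.

\bibitem{PS} C. Peters and J. Steenbrink, \emph{Mixed Hodge structures},
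Springer, 2008.

\bibitem{Totaro} B. Totaro, \emph{The Chow ring of a classifying space}, Proc.
Sympos. Pure Math. \textbf{67} (1999), 249--281.

\end{thebibliography}

\end{document}
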